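# Sharp asymptotics for sequential assignment on graphs, and Járai's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Járai proved a phase transition for the optimal winning probability in a sequential assignment game on a graph. We show that this probability is a constant multiple of the winning probability of a clairvoyant player, up to an explicit error that is valid for all starting positions. This gives exponential convergence in the winning phase and a Gaussian limit in the critical window, both of which Járai left open. We also find the winning probability in the losing phase up to a constant factor. Finally, we determine the best starting position on every path. Járai's conjectured formula for this position is correct if and only if the path has at most 25 vertices.

## 1. Introduction

Let $G=(V,E)$ be a finite connected simple graph with $k$ vertices and at least two edges. A *state* is a vector $\mathbf n\in\mathbb Z^E$ with *level* $n=|\mathbf n|=\sum_e n_e\ge0$. In each round a uniformly random vertex is drawn, and the player lowers the value of one incident edge by 1. The player wins if the state after $n$ rounds is $\mathbf 0$. The optimal winning probability satisfies
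$$p(\mathbf n)=\frac1k\sum_{v\in V}\max_{e\ni v}p(\mathbf n-1_e)\qquad(n\ge1).\tag{1}$$
It vanishes if some coordinate is negative, and is at least $k^{-n}$ otherwise. Put $M_n=\max_{|\mathbf n|=n}p(\mathbf n)$.

For a vector $\mathbf x$ and a set $A$ of indices, write $\mathbf x(A)=\sum_{a\in A}x_a$. For $F\subseteq E$, let $V_F$ be the set of vertices all of whose edges lie in $F$. Let $\mathcal R_G$ be the set of probability vectors $\mathbf x$ on $E$ such that $\mathbf x(F)>|V_F|/k$ whenever $\emptyset\ne F\ne E$. This set is nonempty: it contains $x_e=k^{-1}\sum_{v\in e}1/\deg v$ [1].

### Previous results

Járai [1] proved the following for $\mathbf n=n\mathbf x+O(1)$.

- If $\mathbf x\in\mathcal R_G$, then $p(\mathbf n)$ converges to a constant $c_G>0$. No rate of convergence is obtained.
- If $\mathbf x\notin\overline{\mathcal R_G}$, then $p(\mathbf n)$ is exponentially small. The exponent is not identified.

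He also proved upper bounds near $\partial\mathcal R_G$, which give $M_n\to c_G$. He asked whether the convergence in $\mathcal R_G$ is exponential (Question 1) and whether Gaussian behaviour near $\partial\mathcal R_G$ can be made precise (Question 2). For paths, he conjectured the limiting location of the maximizer of $p$.

To my knowledge these are still the best results for this game. Járai's later paper [2] finds the asymptotically optimal policy for the additive-reward problem of Derman, Lieberman and Ross [3] with a discrete distribution. Arlotto and Gurvich [4] and Vera and Banerjee [5] prove bounded regret in related allocation problems. Those results do not determine the probability of a perfect assignment.

### New results

Let $v_1,v_2,\dots$ be independent with the uniform law $\mu$ on $V$. We index the draws by level, so a game of level $n$ uses $v_n,\dots,v_1$ in that order. Let $X_t\in\mathbb Z^V$ be the count vector of $v_1,\dots,v_t$. Define
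$$\sigma_F(\mathbf n,\xi)=\mathbf n(F)-\xi(V_F),\qquad \sigma=\min_{\emptyset\ne F\ne E}\sigma_F,\qquad \Sigma=\Sigma(\mathbf n)=\sigma(\mathbf n,X_n).$$
By Hall's theorem, a player who sees all the draws in advance can win exactly when $\Sigma\ge0$. Put $q(\mathbf n)=\mathbb P(\Sigma\ge0)$.

Unless stated otherwise, $C,\gamma>0$ depend only on $G$ and may change from line to line.

**Theorem 1.** We have $0\le M_n-c_G\le Ce^{-\gamma n}$. For every state $\mathbf n\ge0$,
$$|p(\mathbf n)-c_G\,q(\mathbf n)|\le C\,\mathbb E\,e^{-\gamma|\Sigma|}.$$

Let $Z$ be the centred Gaussian vector in $\mathbb R^V$ with covariances $k^{-1}1_{v=w}-k^{-2}$. Let $\mathcal F=\{F\subsetneq E:V_F\ne\emptyset\}$.

**Corollary 2.** Let $\mathbf n\ge0$ have level $n\ge1$.

(a) If $s=\sigma(\mathbf n,n\mu)\ge0$, then $|p(\mathbf n)-c_G|\le Ce^{-\gamma s^2/n}$. In particular, convergence to $c_G$ is exponential, uniformly on compact subsets of $\mathcal R_G$.

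(b) We have
$$\left|p(\mathbf n)-c_G\,\mathbb P\Big(Z(V_F)\le\frac{\mathbf n(F)-n|V_F|/k}{\sqrt n}\ \ \forall F\in\mathcal F\Big)\right|\le \frac C{\sqrt n}+Ce^{-\gamma\min_e n_e}.$$

Part (a) proves the rate asked for in Question 1. Part (b) answers Question 2 at faces of every codimension, whenever $\min_e n_e\to\infty$.

For a probability vector $\mathbf r$ on $V$, put $D(\mathbf r)=\sum_v r_v\log(kr_v)$. A *splitting* of $\mathbf x$ writes $x_e=y_{u,e}+y_{v,e}$ with $y\ge0$ for each edge $e=uv$. Its *load* is the vector $r_v=\sum_{e\ni v}y_{v,e}$.

**Theorem 3.** Let $\mathbf x$ be a positive probability vector on $E$. Let $\mathbf r$ minimize $D$ over the loads of splittings of $\mathbf x$. Let $\nu$ be the number of components of the graph $(V,\{uv\in E:r_u=r_v\})$. If $\mathbf n=n\mathbf x+O(1)$, then as $n\to\infty$,
$$p(\mathbf n)\asymp q(\mathbf n)\asymp n^{-(\nu-1)/2}e^{-nD(\mathbf r)}.$$
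The constants may depend on $\mathbf x$ and on the $O(1)$ bound.

Now let $G$ be the path on $1,\dots,k$, and let $n_i$ be the value of the edge $\{i,i+1\}$. Describe a state of given level by the partial sums $s_i=n_1+\dots+n_i$, for $1\le i\le k-2$. Járai conjectured that maximizers of $p$ satisfy $\mathbf s/n\to\mathbf a$, where
$$a_i=\frac{\ell_i}{\ell_i+\ell_{k-1-i}},\qquad \ell_i=\frac1{\log(1+1/i)}.$$
This is a rewriting of his $a_*(i;k)$.

Write $R_i=r_1+\dots+r_i$ and $K=\prod_{i=1}^{k-2}[\frac ik,\frac{i+1}k]$. For $\mathbf x\in K$ and $1\le j\le k-2$, define
$$J_j^-(\mathbf x)=\min\{D(\mathbf r):R_j=x_j,\ R_i\le x_i\text{ for }1\le i\le k-2\},$$
$$J_j^+(\mathbf x)=\min\{D(\mathbf r):R_{j+1}=x_j,\ R_{i+1}\ge x_i\text{ for }1\le i\le k-2\}.$$
Call $\mathbf x$ *balanced* if $J_j^-(\mathbf x)=J_j^+(\mathbf x)$ for every $j$.

**Theorem 4.** For every $k\ge3$ there is a unique balanced point $\mathbf b\in K$. Any maximizers of $p$ at level $n$ satisfy $\mathbf s/n\to\mathbf b$. Moreover, $\mathbf b=\mathbf a$ if and only if $k\le25$.

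Thus the conjecture is true for $3\le k\le25$ and false for every $k\ge26$.

We use Hoeffding's inequality, with and without replacement [6]. We also use the standard bounds, for a count vector $\xi$ with sum $t$,
$$(t+1)^{-k}e^{-tD(\xi/t)}\le\mathbb P(X_t=\xi)\le e^{-tD(\xi/t)}.\tag{2}$$

## 2. A strategy that preserves feasibility

The following strategy is a version of the Bayes selector of Vera and Banerjee [5].

Fix a positive probability vector $\mathbf r$ on $V$, and put $\delta=\min_v r_v/(5k)$. Call a level $t\ge1$ *typical* if $\|X_t-t\mathbf r\|_1\le\delta t$. For $e\ni v$, let
$$\psi_{v,e}(\mathbf n,\xi)=\min\{\sigma_F(\mathbf n,\xi):e\in F,\ v\notin V_F\},$$
with $\min\emptyset=\infty$. When $v$ is drawn at a state $\mathbf n$ of level $t$, the *selector* plays an edge $e\ni v$ maximizing $\psi_{v,e}(\mathbf n,t\mathbf r)$. Ties are broken by a fixed order.

**Lemma 5.** Suppose that $t=|\mathbf n|$ is typical and that $\sigma(\mathbf n,X_t)\ge0$. For every vertex $v$, the edge $e$ selected for $v$ satisfies $\mathbf n-1_e\ge0$ and
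$$\sigma(\mathbf n-1_e,X_t-1_v)\ge\min\{\sigma(\mathbf n,X_t),\lceil2\delta t\rceil-1\}\ge0.$$

*Proof.* Write $\xi=X_t$, so that $\xi_v\ge4k\delta t>0$. The move lowers $\sigma_F$ by 1 if $e\in F$ and $v\notin V_F$, and otherwise leaves it unchanged. For the displayed inequality it therefore suffices to show $\psi_{v,e}(\mathbf n,\xi)\ge2\delta t$. This is trivial if $v$ is a leaf, so suppose it is not.

Let $\xi'$ be $\xi$ with its $v$-coordinate set to zero, and put $f(F)=\sigma_F(\mathbf n,\xi')$. This function is nonnegative on all subsets of $E$. It is submodular, because $V_{F\cap F'}=V_F\cap V_{F'}$ and $V_{F\cup F'}\supseteq V_F\cup V_{F'}$. Hence it is subadditive.

For each edge $a\ni v$, choose $F_a$ attaining $\psi_{v,a}(\mathbf n,\xi)$. Their union $F$ has $v\in V_F$, so
$$\xi_v\le\sigma_F(\mathbf n,\xi)+\xi_v=f(F)\le\sum_{a\ni v}f(F_a)=\sum_{a\ni v}\psi_{v,a}(\mathbf n,\xi).$$
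Some term is therefore at least $4\delta t$. Replacing $\xi$ by $t\mathbf r$ changes each term by at most $\delta t$, so the selected edge has $\psi_{v,e}(\mathbf n,\xi)\ge2\delta t$.

Finally, $\xi-1_v\ge0$, so the inequality for single-edge sets $F$ gives $\mathbf n-1_e\ge0$. ∎

Until the end of Section 3, take $\mathbf r=\mu$. By Hoeffding's inequality, there is $\lambda>0$ such that level $t$ is atypical with probability at most $Ce^{-\lambda t}$. Let $T$ be the largest atypical level. Then $T\ge1$, and $T$ has an exponential tail.

**Lemma 6.** For states $\mathbf z,\mathbf w\ge0$,
$$p(\mathbf z+\mathbf w)\ge\mathbb E\Big[\min_{\mathbf d\ge0,\ |\mathbf d|\le T}p(\mathbf z+\mathbf d);\ \Sigma(\mathbf w)\ge0\Big].$$

*Proof.* Set $\mathbf z$ aside, and regard the first $|\mathbf w|$ draws as the draws of a game started from $\mathbf w$. Run the selector in that game. Stop at the first state $\mathbf d$ which is zero, or from which some vertex would cause the selector to create a negative coordinate. This is a stopping time, and $\mathbf d\ge0$. Then play optimally from $\mathbf z+\mathbf d$. On $\{\Sigma(\mathbf w)\ge0\}$, repeated use of Lemma 5 shows that we do not stop above level $T$. ∎

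By (1), $M_n$ is nonincreasing. Write $c=\lim M_n$. Since $\mathcal R_G\neq\emptyset$, there are states with $|\mathbf w|\to\infty$ and $q(\mathbf w)\to1$. Lemma 6 with $\mathbf z=0$ then gives $c\ge\mathbb E k^{-T}>0$.

We prove our results with $c$ in place of $c_G$. Corollary 2(a) then shows that $c=c_G$.

## 3. Proof of Theorem 1

### 3.1 The cost of one additional unit

The key estimate says that adding a unit to an edge cannot lower $p$ by much. It is a one-sided discrete analogue of maximum-principle gradient estimates for the heat equation, such as Hamilton's [7].

**Lemma 7.** Let $0<\theta\le1$ and $\varepsilon=\theta^2/(512k)$. Suppose that $h_0=1/\theta$ and that, for all $n\ge1$,
$$h_n\le h_{n-1}\le(1+\varepsilon)h_n,\qquad M_n\le c+h_n.$$
Put $g(\mathbf n)=c+2h_n-p(\mathbf n)\ge h_n$. Then for every state $\mathbf n$ and edge $a$,
$$p(\mathbf n)-p(\mathbf n+1_a)\le\theta\Big(g(\mathbf n)+\sqrt{g(\mathbf n)h_n}\Big)\le2\theta g(\mathbf n).$$

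*Proof.* We use induction on $n$. For $n=0$ the claim holds because $\theta g\ge1$.

Let $n\ge1$, and write $g=g(\mathbf n)$, $h=h_n$ and $h'=h_{n-1}$. Let $\mathbf n^v$ be an optimal successor of $\mathbf n$ when $v$ is drawn. Put
$$g_v=g(\mathbf n^v),\qquad\Psi_v=\theta\big(g_v+\sqrt{g_vh'}\big),\qquad\bar g=\frac1k\sum_vg_v=g+2(h'-h).$$

Fix an endpoint $w$ of $a$. From $\mathbf n+1_a$, the player can copy the move $\mathbf n\to\mathbf n^v$, obtaining a value of at least $p(\mathbf n^v)-\Psi_v$. When $w$ is drawn, the player can instead play $a$ and obtain $p(\mathbf n)$. Since $p(\mathbf n^w)-p(\mathbf n)=\bar g-g_w$,
$$p(\mathbf n)-p(\mathbf n+1_a)\le\frac1k\sum_v\Psi_v-\frac1k\big[\Psi_w-(\bar g-g_w)\big]^+.\tag{3}$$

If $g_w\ge(1-\theta/4)\bar g$, the bracket is at least $\theta\bar g/2\ge\frac\theta2\sqrt{\bar gh'}$. Also, Jensen's inequality gives $\frac1k\sum_v\sqrt{g_v}\le\sqrt{\bar g}$.

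If instead $g_w<(1-\theta/4)\bar g$, then $1-\sqrt{g_w/\bar g}\ge\theta/8$, so
$$\frac1k\sum_v\sqrt{g_v/\bar g}=1-\frac1{2k}\sum_v\Big(1-\sqrt{g_v/\bar g}\Big)^2\le1-4\varepsilon.$$

In both cases the right side of (3) is at most $\theta\bar g+\theta(1-4\varepsilon)\sqrt{\bar gh'}$. Since $h\le g$, we have
$$\bar g\le g+2\varepsilon\sqrt{gh},\qquad \sqrt{\bar gh'}\le(1+2\varepsilon)\sqrt{gh}.$$
The claim follows from $2\varepsilon+(1-4\varepsilon)(1+2\varepsilon)\le1$. ∎

### 3.2 Exponential convergence of the maximum

Choose $\theta\in(0,1]$ so that $\mathbb E(1+2\theta)^T\le5/4$, and put $H_m=\theta^{-1}(1+\varepsilon)^{-m}$. We show by induction that
$$M_m\le c+H_m.\tag{4}$$
This holds for $m=0$. Suppose it holds up to $m$. Since $M_n$ is nonincreasing, Lemma 7 applies with $h_n=H_{\min(n,m)}$.

Let $\mathbf z_m$ be a maximizer at level $m$, so that $g(\mathbf z_m)\le2H_m$. From level $m$ on, $h_n$ is constant, so adding a unit multiplies $g$ by at most $1+2\theta$. Thus, for $\mathbf d\ge0$,
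$$p(\mathbf z_m+\mathbf d)\ge M_m-2H_m\big((1+2\theta)^{|\mathbf d|}-1\big).$$
Lemma 6 now gives
$$p(\mathbf z_m+\mathbf w)\ge M_m\,q(\mathbf w)-H_m/2\qquad(\mathbf w\ge0).\tag{5}$$
Let $|\mathbf w|\to\infty$ with $q(\mathbf w)\to1$. The left side is at most $M_{m+|\mathbf w|}$, which tends to $c$. Hence
$$M_{m+1}\le M_m\le c+H_m/2\le c+H_{m+1}.$$
This proves (4) and (5) for all $m$.

If $\Sigma(\mathbf n)\ge m$, then $\mathbf n\ge\mathbf z_m$ and $\Sigma(\mathbf n-\mathbf z_m)\ge0$. So (5) also gives
$$p(\mathbf n)\ge c\,\mathbb P(\Sigma\ge m)-H_m\qquad(m\ge0).\tag{6}$$

### 3.3 The upper bound

The quantity $Y_t=\sigma(\mathbf n,X_n-X_t)$ is known when level $t$ is reached. It falls by 0 or 1 in each round, and $Y_0=\Sigma$.

Let $\tau$ be the first level reached at which $Y_t\ge t$. Such a level exists exactly when $\Sigma\ge0$. In that case $\tau\ge\Sigma$, since $\Sigma\le n$ and $Y_\Sigma\ge Y_0=\Sigma$.

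The player can win only if $\tau$ exists, and the conditional winning probability at that time is at most $M_\tau$. By (4),
$$p(\mathbf n)\le\mathbb E[M_\Sigma;\Sigma\ge0]\le c\,q(\mathbf n)+C\,\mathbb Ee^{-\gamma|\Sigma|}.$$

### 3.4 The lower bound

Call a state $\mathbf m$ of level $t$ *safe* if $\sigma(\mathbf m,t\mu)\ge\delta t-1$. By (6) with $m=\lfloor\delta t/2\rfloor$ and Hoeffding's inequality, a safe state has $p(\mathbf m)\ge c-Ce^{-\gamma t}$.

Run the selector from $\mathbf n$ until it reaches a safe state, and then play optimally. Suppose that $\Sigma>T$. By Lemma 5, the selector's state $\mathbf m$ at level $t=\Sigma$ satisfies $\sigma(\mathbf m,X_t)\ge2\delta t-1$. This level is typical, so $\mathbf m$ is safe. We therefore stop at a level at least $\Sigma$, and
$$p(\mathbf n)\ge\mathbb E[c-Ce^{-\gamma\Sigma};\Sigma>T]\ge c\,q(\mathbf n)-\mathbb P(0\le\Sigma\le T)-C\,\mathbb Ee^{-\gamma|\Sigma|}.$$

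Resampling $v_1,\dots,v_t$ changes $\Sigma$ by at most $t$, and produces a copy of $\Sigma$ independent of $X_t$. Consequently,
$$\begin{aligned}\mathbb P(0\le\Sigma\le T)&\le\sum_{t\ge1}\mathbb P(t\text{ atypical},\ |\Sigma|\le t)\\&\le\sum_{t\ge1}Ce^{-\lambda t}\,\mathbb P(|\Sigma|\le2t)\le C\sum_{t\ge1}e^{-(\lambda-2\gamma)t}\,\mathbb Ee^{-\gamma|\Sigma|}.\end{aligned}$$
Taking $\gamma<\lambda/2$ completes the proof of Theorem 1. ∎

### 3.5 Proof of Corollary 2

(a) Hoeffding's inequality gives $\mathbb P(\Sigma\le s/2)\le2^{|E|}e^{-s^2/(2n)}$. Since $s\le n$, both $1-q(\mathbf n)$ and $\mathbb Ee^{-\gamma|\Sigma|}$ are at most $Ce^{-\gamma's^2/n}$ for some $\gamma'>0$.

(b) Use the bound
$$e^{-\gamma|\Sigma|}\le\sum_{\emptyset\ne F\ne E}e^{-\gamma|\sigma_F(\mathbf n,X_n)|}.$$
A term with $V_F=\emptyset$ is at most $e^{-\gamma\min_en_e}$. For $F\in\mathcal F$, the variable $X_n(V_F)$ is a nondegenerate binomial. Its atoms are $O(n^{-1/2})$, so the corresponding term has expectation $O(n^{-1/2})$.

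It remains to approximate
$$q(\mathbf n)=\mathbb P\big(X_n(V_F)\le\mathbf n(F)\ \ \forall F\in\mathcal F\big).$$
The multivariate Berry–Esseen theorem [8] says that the law of a normalized sum of bounded i.i.d. vectors with nondegenerate covariance differs from its Gaussian limit by $O(n^{-1/2})$, uniformly over convex sets. Apply it to $(X_n-n\mu)/\sqrt n$ in the hyperplane of vectors with sum zero. ∎

## 4. Proof of Theorem 3

In this section, constants may depend on $\mathbf x$ and on the $O(1)$ bound.

The loads form a compact convex set containing a positive vector. The function $t\log t$ is strictly convex and has slope $-\infty$ at zero. Hence the minimizer $\mathbf r$ is unique and positive. Let $y$ be a splitting with load $\mathbf r$.

Put $\lambda_v=kr_v$ and $\lambda_e=\min_{v\in e}\lambda_v$. Call an incident pair $(v,e)$ *costly* if $\lambda_v>\lambda_e$. Then $y$ vanishes on costly pairs, since otherwise moving mass to the other endpoint would lower $D$. It follows that $D(\mathbf r)=\sum_ex_e\log\lambda_e$.

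Write $\mathbb P_{\mathbf r}$ for the law of i.i.d. draws from $\mathbf r$. If $\xi$ is the load of an integer splitting $Y$ of $\mathbf n$, then
$$\mathbb P(X_n=\xi)=\mathbb P_{\mathbf r}(X_n=\xi)\prod_v\lambda_v^{-\xi_v}\asymp e^{-nD(\mathbf r)}\,\mathbb P_{\mathbf r}(X_n=\xi)\prod_{(v,e)}(\lambda_e/\lambda_v)^{Y_{v,e}}.\tag{7}$$

*Upper bound.* The non-costly endpoints of each edge lie in a single one of the $\nu$ components. For a component $U$, let $n_U$ be the sum of $n_e$ over the edges associated with $U$ in this way.

If $Y$ puts total mass $L$ on costly pairs, then $|\xi(U)-n_U|\le L$ for every $U$. The last product in (7) is at most $\beta^L$, for a constant $\beta\in(0,1)$. Therefore
$$p(\mathbf n)\le q(\mathbf n)\le Ce^{-nD(\mathbf r)}\,\mathbb E_{\mathbf r}\,\beta^{\max_U|X_n(U)-n_U|}\le Cn^{-(\nu-1)/2}e^{-nD(\mathbf r)}.$$
The last step holds because the multinomial vector $(X_n(U))_U$ has atoms of size $O(n^{-(\nu-1)/2})$.

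*Lower bound.* Take an integer splitting $ny+O(1)$ of $\mathbf n$ that vanishes on costly pairs. Choose a spanning tree in each of the $\nu$ components. On each of these $k-\nu$ edges, move between $0$ and $\lfloor\sqrt n\rfloor$ units from the endpoint with the larger share to the other endpoint. This is possible for large $n$, because $x_e>0$.

The signed incidence vectors of a forest are linearly independent. We thus obtain a set $\mathcal X$ of at least $n^{(k-\nu)/2}$ distinct loads, all of the form $n\mathbf r+O(\sqrt n)$. By Stirling's formula, each has $\mathbb P_{\mathbf r}$-probability of order $n^{-(k-1)/2}$. So (7) gives
$$\mathbb P(X_n\in\mathcal X)\ge C^{-1}n^{-(\nu-1)/2}e^{-nD(\mathbf r)}.$$

Use the selector with reference vector $\mathbf r$. Given $X_n=\xi\in\mathcal X$, the draws come in uniformly random order. By Hoeffding's inequality without replacement, there is a constant $m_0$ such that, for large $n$, all levels in $(m_0,n]$ are typical with conditional probability at least $1/2$. On that event, Lemma 5 shows that the state at level $m_0$ is nonnegative. Playing optimally from there gives
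$$p(\mathbf n)\ge\tfrac12k^{-m_0}\,\mathbb P(X_n\in\mathcal X).\qquad∎$$

## 5. The maximizer on a path

Indices $i,j$ range over $1,\dots,k-2$ unless stated otherwise. We set $x_0=0$ and $x_{k-1}=x_k=1$.

Write $p_t(\mathbf s)$ for the value at level $t$. In these coordinates, a draw $v$ lowers every $s_i$ with $i\ge v$. If $2\le v\le k-1$, the player may also lower $s_{v-1}$ *voluntarily*. Writing $X_t[i]=X_t(\{1,\dots,i\})$, we have
$$p_t(\mathbf s)\le\mathbb P\big(X_t[i]\le s_i\le X_t[i+1]\ \ \forall i\big).\tag{8}$$

Reflecting the path sends $\mathbf x$ to $\tilde{\mathbf x}$, where $\tilde x_i=1-x_{k-1-i}$. It preserves $p$, and $J_j^+(\mathbf x)=J_{k-1-j}^-(\tilde{\mathbf x})$.

We locate the maximizer by finding the signs of the exponentially small differences
$$\Delta_j(t,\mathbf s)=p_t(\mathbf s+1_j)-p_t(\mathbf s).$$
We first do this near the faces of $K$, and then propagate the signs inward.

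### 5.1 Balanced points exist

Let $\mathbf x,\mathbf x'\in K$ be at sup-distance $\varepsilon$. If $R$ is admissible for $J_j^-(\mathbf x)$, then $R'_i=\min(R_i+\varepsilon,x'_i)$, $0\le i\le k$, is admissible for $J_j^-(\mathbf x')$ and lies within $\varepsilon$ of $R$. Hence $J_j^-$ is continuous on $K$. By reflection, so is $J_j^+$.

On the face $x_j=j/k$ we have $J_j^-=0<J_j^+$. On the opposite face we have $J_j^+=0<J_j^-$. The Poincaré–Miranda theorem says that a continuous map from a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if its $j$th component has opposite signs on the two $j$th faces, for every $j$. So a balanced point exists, and every balanced point is interior to $K$.

Fix a balanced point $\mathbf b$, and write $J_j=J_j^\pm(\mathbf b)>0$.

For $d\ge0$ we shall use the two *truncations*
$$R_i\mapsto\max(R_i-d,\ i/k),\qquad R_i\mapsto\min(R_i+d,\ i/k)\qquad(0\le i\le k).\tag{9}$$
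Each applies a nondecreasing 1-Lipschitz function fixing zero to the numbers $R_i-i/k$. It therefore moves every $r_v$ toward $1/k$, without passing it. Since
$$D(\mathbf r)=\sum_v\big(r_v\log(kr_v)-r_v+1/k\big),$$
a truncation that changes $\mathbf r$ strictly lowers $D$.

### 5.2 An inequality for the differences

Define
$$Q_j(t,\mathbf s)=\mathbb P\big(X_t[j+1]=s_j,\ X_t[i+1]\ge s_i\ \ \forall i\big).$$
A *$j$-rule* is a deterministic Markov strategy that never lowers $s_j$ voluntarily. It has *error* $\varepsilon_t$ if, at level $t$, its move for each draw $v\ne j+1$ has value within $\varepsilon_t$ of the best move. A $j$-rule with zero error always exists.

Let $\mathbf S(t)$ be the state at level $t$ under such a rule, started from $\mathbf S(n)=\mathbf s$. For a nonempty set $\Omega$ of words in $V^{n-m}$, let $\Omega_t$ be the event that the first $n-t$ draws form a prefix of a word in $\Omega$. We write $\Delta_j^\pm$ for the positive and negative parts of $\Delta_j$.

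**Lemma 8.** We have $\Delta_j\ge-Q_j$. For every $j$-rule and every $\Omega$,
$$\Delta_j(n,\mathbf s)\ge\mathbb E\big[\Delta_j^+(m,\mathbf S(m));\Omega_m\big]-\sum_{t=m+1}^n\mathbb E\big[Q_j(t,\mathbf S(t))+\varepsilon_t;\Omega_t\big].\tag{10}$$

*Proof.* The bound $\Delta_j\ge-Q_j$ holds at level zero. Assume it at level $t-1$.

For a draw $v$, let $\mathbf s^v$ be the rule's successor of $\mathbf s$. Let $\underline{\mathbf s}^v$ be the successor that lowers every coordinate it can. Then $Q_j(t,\mathbf s)=\frac1k\sum_vQ_j(t-1,\underline{\mathbf s}^v)$.

Subtract equation (1) at $\mathbf s$ from equation (1) at $\mathbf s+1_j$. The term for $v=j+1$ is exactly
$$\Delta_j^+(t-1,\mathbf s^v)-\Delta_j^-(t-1,\underline{\mathbf s}^v).$$
For $v\ne j+1$, copying the rule's move shows that the term is at least $\Delta_j(t-1,\mathbf s^v)-\varepsilon_t$. In this case $\mathbf s^v\ge\underline{\mathbf s}^v$, with equal $j$th coordinates, so $Q_j(t-1,\mathbf s^v)\le Q_j(t-1,\underline{\mathbf s}^v)$. Averaging gives
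$$\Delta_j(t,\mathbf s)\ge\frac1k\sum_v\Delta_j^+(t-1,\mathbf s^v)-Q_j(t,\mathbf s)-\varepsilon_t.$$
Taking a rule with zero error completes the induction. Iterating the same inequality, and using $\Omega_{t-1}\subseteq\Omega_t$, gives (10). ∎

By Lemma 8 and reflection,
$$-\mathbb P(X_t[i+1]=s_i)\le\Delta_i(t,\mathbf s)\le\mathbb P(X_t[i]=s_i+1).\tag{11}$$
Put $z_i=(2i+1)/(2k)$ and $\rho=1/(2k^2)$. Together with Hoeffding's inequality, (11) has three consequences.

- **(C1)** Replacing one coordinate $s_i$ by $\lfloor z_it\rfloor$ lowers $p_t$ by at most $e^{-\rho t}$. To see this, sum (11) over the intermediate values.
- **(C2)** Consider the $j$-rule that, for $i\ne j$, lowers $s_i$ voluntarily exactly when $s_i>z_it$. It has error $Ce^{-\rho t}$.
- **(C3)** If $s_i=z_it+o(t)$, then $|\Delta_i(t,\mathbf s)|\le e^{-\rho t+o(t)}$.

We use (10) with the following sets of words. Let $\mathbf r$ be a positive probability vector, let $n-m\asymp n$, and let $\xi=(n-m)\mathbf r+o(n)$ be a count vector with sum $n-m$. Let $\Omega(\xi)$ consist of the words with count vector $\xi$ in which every prefix, of length $l$ say, has counts within $n^{2/3}$ of $l\xi/(n-m)$. Then, uniformly in $m\le t\le n$,
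$$\mathbb P(\Omega_m)\ge e^{-(n-m)D(\mathbf r)-o(n)},\qquad\mathbb P(\Omega_t)\le e^{-(n-t)D(\mathbf r)+o(n)}.\tag{12}$$
The first bound follows from (2) and Hoeffding's inequality without replacement. The second follows by comparing the probability of each prefix under $\mathbb P$ and $\mathbb P_{\mathbf r}$.

### 5.3 Signs near the faces

Limits below are taken along arbitrary sequences of states whose levels $n$ tend to infinity.

**Lemma 9.** Suppose that $\mathbf s/n\to\mathbf x\in K$, and put $u=x_j-j/k$. Let $\delta>0$ satisfy $x_i-x_{i-1}\ge\delta$ for $1\le i\le k-1$, and suppose that
$$\alpha:=16k^2(u+\delta)^2<\rho\delta.$$
Then $\Delta_j(n,\mathbf s)\ge e^{-\alpha n-o(n)}$.

*Proof.* The hypothesis implies $u+\delta<1/(32k^4)$. Put $m=\lfloor\delta n\rfloor$.

*A target at level $m$.* Let $\mathbf w(s)$ have $j$th coordinate $s$ and other coordinates $\lfloor z_im\rfloor$. By (C1), $p_m(\mathbf w(\lfloor z_jm\rfloor))\ge c-o(1)$. By (11), the same bound holds at $s=\lfloor mj/k+m^{2/3}\rfloor$. By (8), the value at $s=\lfloor mj/k-m^{2/3}\rfloor$ is $o(1)$.

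Thus, for large $n$, some $s^*=mj/k+o(n)$ has $\Delta_j(m,\mathbf w(s^*))\ge1/m$. By (C3),
$$\Delta_j(m,\mathbf s')\ge\frac1{2m}\quad\text{if }s'_j=s^*\text{ and }s'_i=z_im+o(n)\text{ for }i\ne j.\tag{13}$$

*Words that reach the target.* Let $\zeta_j=j/k$ and $\zeta_i=z_i$ for $i\ne j$, with $\zeta_0=0$ and $\zeta_{k-1}=1$. Put $y_i=(x_i-\delta\zeta_i)/(1-\delta)$ for $0\le i\le k-1$. This sequence is nondecreasing, and $|y_i-x_i|\le2\delta$.

Set $R_0=0$, $R_k=1$ and $R_j=y_j=j/k+u/(1-\delta)$. For every other $1\le i\le k-1$, let $R_i$ be the point of $[y_{i-1},y_i]$ nearest to $i/k$. Since $i/k\in[x_{i-1},x_i]$, we have $|R_i-i/k|\le2(u+\delta)$ for all $i$. Hence $\mathbf r$ is positive, and
$$R_i<z_i<R_{i+1},\qquad R_i\le y_i\le R_{i+1},\qquad D(\mathbf r)\le k\sum_v(r_v-1/k)^2\le\alpha.$$

Choose $\xi=(n-m)\mathbf r+o(n)$ with $\xi_1+\dots+\xi_j=s_j-s^*$. Follow the rule in (C2) along a word of $\Omega(\xi)$. Then $S_j(m)=s^*$. Since $R_j\ge x_j$, we also have $S_j(t)\le tx_j+o(n)\le z_jt$. Thus $Q_j(t,\mathbf S(t))\le e^{-\rho t}$.

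For $i\ne j$, put $Y(t)=S_i(t)-z_it$. We claim that $Y(m)=o(n)$. Suppose $Y(m)>0$, and let $t\le n$ be largest such that $Y>0$ throughout $[m,t]$. Then
$$Y(m)=Y(t)-(t-m)(R_{i+1}-z_i)+o(n).$$
If $t<n$, then $Y(t)\le1$, so $Y(m)\le o(n)$. If $t=n$, then
$$Y(m)=(n-m)(y_i-R_{i+1})+o(n)\le o(n).$$
The case $Y(m)\le0$ is symmetric, using $R_i<z_i$ and $R_i\le y_i$.

These estimates are uniform over $\Omega(\xi)$. So (10), (12) and (13) give
$$\Delta_j(n,\mathbf s)\ge e^{-\alpha n-o(n)}-Ce^{-\rho\delta n},$$
and the first term dominates. ∎

Fix $0<\eta<1/(128k^4)$, and put $B=\prod_i[\frac ik,\frac{i+1}k-\eta]$. Every $\mathbf x\in B$ has all gaps $x_i-x_{i-1}$, $1\le i\le k-1$, at least $\eta$. For $\mathbf s/n\to\mathbf x\in B$ we obtain two facts.

- **(S1)** If $x_j=j/k$, then $\Delta_j(n,\mathbf s)\ge e^{-o(n)}$. This is Lemma 9 with arbitrarily small $\delta$.
- **(S2)** If $x_j=(j+1)/k-\eta$, then $\Delta_j(n,\mathbf s)<0$ for large $n$. This is the reflection of Lemma 9 with $u=\delta=\eta$.

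Since the sequences are arbitrary, these signs hold for all large $n$ and all $\mathbf s/n$ in some neighbourhood of $\mathbf x$.

### 5.4 Propagating the signs

Put
$$d(\mathbf x)=\max_i(b_i-x_i),\qquad A_j=\{\mathbf x\in B:b_j-x_j=d(\mathbf x)\}.$$
Call $\mathbf x$ *$j$-good* if there are $\kappa>0$ and a neighbourhood $U$ of $\mathbf x$ in $\mathbb R^{k-2}$ such that
$$\Delta_j(n,\mathbf s)\ge e^{-(J_j-\kappa)n}\qquad\text{for all large }n\text{ and all }\mathbf s/n\in U.$$
This is an open condition. It fails exactly when some sequence $\mathbf s/n\to\mathbf x$ has $\Delta_j(n,\mathbf s)\le e^{-J_jn+o(n)}$.

**Lemma 10.** Every $\mathbf x\in A_j$ with $d(\mathbf x)>0$ is $j$-good.

*Proof.* Suppose not. By compactness, we may choose a counterexample $(j,\mathbf x)$ with $d=d(\mathbf x)>0$ as large as possible. By (S1), $x_j>j/k$. Fix a sequence $\mathbf s/n\to\mathbf x$ with
$$\Delta_j(n,\mathbf s)\le e^{-J_jn+o(n)}.\tag{14}$$

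*Step 1: the frequencies of the draws.* The minimizer defining $J_j^-(\mathbf b)$ is positive, as in Section 4, because its admissible set contains a positive vector. Apply the first truncation in (9) to this minimizer. This changes $R_j$ from $b_j$ to $x_j$, and so strictly lowers $D$. Now raise $R_j$ by a small $\varepsilon>0$. We obtain a positive $\mathbf r$ with
$$D(\mathbf r)<J_j,\qquad R_j=x_j+\varepsilon,\qquad R_i\ge i/k\quad(0\le i\le k),$$
and
$$R_i\le\max(i/k,\ b_i-d)\qquad(i\ne j).\tag{15}$$

Let $\delta>0$ be small, and put $m=\lfloor(1-\delta)n\rfloor$. Take $\Omega=\Omega(\xi)$ with $\xi=(n-m)\mathbf r+O(1)$, and use a $j$-rule with zero error.

*Step 2: limiting trajectories.* Choose any word of $\Omega$ for each $n$. By the Arzelà–Ascoli theorem, along a subsequence the paths $\tau\mapsto\mathbf S(\lfloor\tau n\rfloor)/n$ converge uniformly on $[1-\delta,1]$ to a Lipschitz path $\mathbf f$.

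Put $\mathbf x(\tau)=\mathbf f(\tau)/\tau$. Then $\mathbf x(1)=\mathbf x$ and $\|\mathbf x(\tau)-\mathbf x\|_\infty\le2\delta$. Since $f_j'=R_j$,
$$x_j(\tau)=x_j-\varepsilon(1-\tau)/\tau.$$
For $i\ne j$ the rule acts optimally. So if $\Delta_i>0$ near $\mathbf x(\tau)$ at all large levels, then $f_i'=R_i$ near $\tau$. If $\Delta_i<0$ there, then $f_i'=R_{i+1}$ near $\tau$.

We claim that $\mathbf x(\tau)\in B$, provided $\delta$ is small enough in terms of $\mathbf x$. Constraints of $B$ that are strict at $\mathbf x$ remain strict, and $x_j(\tau)\le x_j$. Two cases remain, both with $i\ne j$.

- If $x_i=i/k$, then $b_i-d\le i/k$, so $R_i=i/k$ by (15). By (S1), $f_i'=i/k$ throughout, and hence $x_i(\tau)=i/k$.
- If $x_i=(i+1)/k-\eta$, then (S2) gives $f_i'=R_{i+1}>x_i$ throughout, and hence $x_i(\tau)\le x_i$.

Next we claim that $\mathbf x(\tau)\in A_j$. Put
$$\Gamma_i(\tau)=\tau\big(b_i-x_i(\tau)\big)-\tau\big(b_j-x_j(\tau)\big)=\tau b_i-f_i(\tau)-\tau d-\varepsilon(1-\tau).$$
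Suppose that the maximum of $\Gamma_i(\tau)$ over $i$ and $\tau$ is positive, and consider a maximizing pair. Then $i\ne j$, $\tau<1$, $\mathbf x(\tau)\in A_i$ and $d(\mathbf x(\tau))>d$. By the maximality of $d$, the point $\mathbf x(\tau)$ is $i$-good, so $f_i'=R_i$ near $\tau$.

Also $b_i-d>x_i(\tau)\ge i/k$, so (15) gives $R_i\le b_i-d$. Thus $\Gamma_i'=b_i-R_i-d+\varepsilon>0$ near $\tau$. Since $\tau<1$, this contradicts the choice of the pair and proves the claim.

The words were arbitrary. We conclude that, uniformly over $\Omega$ and $m\le t\le n$:

- $\mathbf S(t)/t$ is within $o(1)$ of $\{\mathbf x'\in A_j:d(\mathbf x')\ge d\}$;
- $\mathbf S(m)/m$ is within $o(1)$ of $\{\mathbf x'\in A_j:d(\mathbf x')\ge d+\varepsilon\delta\}$.

*Step 3: the two terms of (10).* The second set is compact and consists of $j$-good points. So there is $\kappa>0$ such that, for large $n$,
$$\Delta_j(m,\mathbf S(m))\ge e^{-(J_j-\kappa)m}\qquad\text{on }\Omega_m.$$

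Let $\mathbf x'$ lie in the first set, and put $d'=d(\mathbf x')$. Any $R'$ admissible for $J_j^+(\mathbf x')$ satisfies $R'_{j+1}=b_j-d'$ and $R'_{i+1}\ge b_i-d'$. The second truncation in (9), with parameter $d'$, makes it admissible for $J_j^+(\mathbf b)$. Hence $J_j^+(\mathbf x')\ge J_j$.

The admissibility constraints are closed, so (2) and compactness give, uniformly,
$$Q_j(t,\mathbf S(t))\le e^{-J_jt+o(n)}\qquad\text{on }\Omega_t.$$
Now (10) and (12) yield
$$\Delta_j(n,\mathbf s)\ge e^{-(n-m)D(\mathbf r)-(J_j-\kappa)m-o(n)}-\sum_{t=m+1}^ne^{-(n-t)D(\mathbf r)-J_jt+o(n)}.$$
Since $D(\mathbf r)<J_j$, the sum is at most $e^{-(n-m)D(\mathbf r)-J_jm+o(n)}$, which is negligible compared with the first term. Therefore $\Delta_j(n,\mathbf s)\ge e^{-J_jn+\kappa m-o(n)}$. This contradicts (14). ∎

### 5.5 Convergence of the maximizers

Let $\mathbf x$ be a limit point of $\mathbf s/n$, where $\mathbf s$ maximizes $p_n$. Since $M_n\ge c>0$, (8) shows that $\mathbf x\in K$.

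Suppose $x_j=j/k$. Replace every other coordinate $s_i$ by $\lfloor z_in\rfloor$. By (C1), this loses at most $ke^{-\rho n}$. By (S1), raising $s_j$ by 1 then gains at least $e^{-o(n)}$, contradicting maximality. Reflection excludes the opposite faces. So $\mathbf x$ is interior to $K$, and we may choose $\eta$ so that $\mathbf x\in B$.

At a maximizer, $\Delta_j\le0$ for every $j$. Lemma 10 therefore forces $d(\mathbf x)\le0$, that is, $\mathbf x\ge\mathbf b$. The same argument applied to the reflected maximizers and the balanced point $\tilde{\mathbf b}$ gives $\mathbf x\le\mathbf b$.

Thus the rescaled maximizers converge to $\mathbf b$. Since $\mathbf b$ was an arbitrary balanced point, it is unique.

### 5.6 The threshold between 25 and 26 vertices

It remains to decide when $\mathbf a$ is balanced. Note that $\tilde{\mathbf a}=\mathbf a$.

Let $\operatorname{kl}$ denote relative entropy between Bernoulli laws. Solving a linear equation shows that $a_j$ is the unique point of $(\frac jk,\frac{j+1}k)$ with
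$$\operatorname{kl}\big(a_j,\tfrac jk\big)=\operatorname{kl}\big(a_j,\tfrac{j+1}k\big)=:I_j.$$
By symmetry, $I_j=I_{k-1-j}$.

Subject only to $R_j=a_j$, the minimum of $D$ is $I_j$. Its unique minimizer is constant on $\{1,\dots,j\}$ and on the complement. Hence $J_j^-(\mathbf a)\ge I_j$, with equality exactly when this minimizer is admissible. That condition reads
$$\frac i{a_i}\le\frac j{a_j}\quad(i<j),\qquad\frac{k-i}{1-a_i}\ge\frac{k-j}{1-a_j}\quad(i>j).\tag{16}$$

The formula $\ell_x=\int_0^1x^{1-y}(x+1)^y\,dy$ shows that $\ell_x$ is increasing and concave, with $x\le\ell_x\le x+1$. So $\ell_{i+1}-\ell_i$ is nonincreasing in $i$ and is at least 1.

*The second condition in (16) always holds.* With $l=k-1-i$,
$$\frac{k-i}{1-a_i}=l+1+\ell_iw_l,\qquad w_l=\frac{l+1}{\ell_l}=\int_0^1\frac{l+1}{l+y}\,dy.$$
Here $w_l>1$, and $w_l$ decreases in $l$. Increasing $i$ by 1 therefore changes this expression by at least $-1+(\ell_{i+1}-\ell_i)w_l>0$.

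*The first condition in (16).* Put
$$h_i=1-i\log(1+1/i)=\int_0^1\frac y{i+y}\,dy.$$
This sequence lies in $(0,1)$ and is decreasing and convex. We have $i/a_i=i+(1-h_i)\ell_{k-1-i}$. For $1\le i\le k-3$ and $l=k-2-i\ge1$, it follows that
$$\frac{i+1}{a_{i+1}}-\frac i{a_i}=\Phi(i,l):=1-(1-h_i)(\ell_{l+1}-\ell_l)+(h_i-h_{i+1})\ell_l.$$
By the properties just listed, $\Phi$ is nonincreasing in $i$ and nondecreasing in $l$.

To within $10^{-6}$,
$$\ell_1=1.442695,\quad\ell_2=2.466303,\quad h_{22}=0.022061,\quad h_{23}=0.021129,\quad h_{24}=0.020272.$$
These values give
$$\Phi(22,1)>0.0003,\qquad\Phi(23,1)<-0.0007.$$

If $k\le25$, every increment of $i/a_i$ is at least $\Phi(22,1)>0$. Then (16) holds for every $j$, so $J_j^-(\mathbf a)=I_j$. By reflection, $J_j^+(\mathbf a)=I_{k-1-j}=I_j$. Hence $\mathbf a$ is balanced, and $\mathbf b=\mathbf a$.

If $k\ge26$, then $\Phi(k-3,1)\le\Phi(23,1)<0$. So (16) fails for $j=k-2$, although it holds for $j=1$. Therefore
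$$J_{k-2}^-(\mathbf a)>I_{k-2}=I_1=J_1^-(\mathbf a)=J_{k-2}^+(\mathbf a).$$
Hence $\mathbf a$ is not balanced, and $\mathbf b\ne\mathbf a$. This completes the proof of Theorem 4. ∎
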